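# A short proof of convergence for the tamed-adaptive Euler scheme with discontinuous drift and Hölder diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Ngo and Pho proved an $L^1$ convergence rate, on finite and infinite time intervals, for a tamed-adaptive Euler scheme. Their scalar equation has superlinear coefficients, a piecewise locally Lipschitz drift and a locally Hölder diffusion. We give a short, self-contained proof of both of their convergence theorems. The discontinuities are controlled by one application of Itô's formula to an explicit function. The argument needs fewer hypotheses than the original and also improves the bound on the cost of the scheme.

## 1. Setting and results

Consider

$$dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0\in\mathbb R,\tag{1}$$

where $W$ is a Brownian motion for a filtration $(\mathcal F_t)$ satisfying the usual conditions. Fix $\Xi=\{\xi_1<\dots<\xi_k\}$. We assume throughout that the following hold for some $\gamma,\eta,L_1\in\mathbb R$, $L_2,L_3\ge0$, $l,m\ge1$ and $\alpha\in[0,\frac12]$. The labels follow [1].

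- **(A1)** $xb(x)+\frac{p_0-1}2\sigma(x)^2\le\gamma x^2+\eta$ for all $x$, where $\lfloor p_0/2\rfloor\ge(l+1)\vee(1+2\alpha+2m)$.
- **(A′2)** $(x-y)(b(x)-b(y))\le L_1(x-y)^2$ if $x,y<\xi_1$ or $x,y>\xi_k$.
- **(A3)** $|b(x)-b(y)|\le L_2(1+|x|^l+|y|^l)|x-y|$ if $x,y$ lie in the same component of $\mathbb R\setminus\Xi$.
- **(A4)** $|\sigma(x)-\sigma(y)|\le L_3(1+|x|^m+|y|^m)|x-y|^{\alpha+1/2}$ for all $x,y$.
- **(A5)** $\sigma(\xi)\ne0$ for $\xi\in\Xi$.

We write **(A2)** for the stronger condition that the inequality in (A′2) holds for all $x,y$.

For $\Delta\in(0,1)$ put

$$\delta=\sqrt\Delta,\qquad \sigma_\Delta=\frac{\sigma}{1+\delta|\sigma|},\qquad Q=1+|b|+|\sigma|.$$

Call a Borel function $h:\mathbb R\to(0,\infty)$ *admissible* if $h\le\Delta/Q^2$ and $h$ is bounded away from zero on bounded sets. The scheme starts from $t_0=0$, $Y_0=x_0$ and is given by

$$t_{n+1}=t_n+h(Y_{t_n}),\qquad Y_t=Y_{t_n}+b(Y_{t_n})(t-t_n)+\sigma_\Delta(Y_{t_n})(W_t-W_{t_n})\quad(t_n<t\le t_{n+1}).$$

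The step function of [1] is

$$h_\Delta(x)=\frac{\big((d(x)\vee\varepsilon_2)\wedge\varepsilon_1\big)^2}{\log^4(1/\Delta)\,(Q(x)+|x|^l)^2},\tag{2}$$

where $d(x)=\operatorname{dist}(x,\Xi)$, $\varepsilon_1=\delta\log^2(1/\Delta)$ and $\varepsilon_2=\varepsilon_1^2$. It is admissible. In [1], and whenever we use (2), $\Delta$ ranges over an interval $(0,\Delta_0)$ on which $\varepsilon_1<1$. This forces $\Delta_0\le e^{-4}$.

### Previous results

Do, Ngo and Pho [1, Theorems 2.4 and 2.5] proved for $h=h_\Delta$ that

$$\sup_{t\le T}\mathbb E|X_t-Y_t|\le\begin{cases}C\Delta^\alpha,&0<\alpha\le\frac12,\\[2pt] C/\log(1/\Delta),&\alpha=0,\end{cases}\tag{3}$$

under any one of three additional hypotheses:

1. (A2) holds.
2. $\inf\sigma>0$, and $\sigma(x)/\sigma(y)$ is bounded for large $|x|$ and small $|x-y|$ (their condition (A6)).
3. $\inf\sigma>0$ and $L_1<0$.

In the first and third cases, $C$ is independent of $T$ if $\gamma<0$ and $L_1<0$. Theirs is the only proof of this result known to me.

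The rates in (3) are those of Gyöngy and Rásonyi [3] for the classical Euler scheme. For continuous drift, time-uniform bounds for adaptive schemes are due to Fang and Giles [2] and to Kieu, Luong and Ngo [6]. For discontinuous drift and Lipschitz or locally Lipschitz diffusion, order $1/2$ on finite intervals was proved, in stronger norms, by Müller-Gronbach and Yaroslavtseva [9] and by the same authors with Sabanis [8].

### Results of this paper

**Theorem 1.** *For every admissible $h$ we have $t_n\to\infty$ a.s., and every solution $X$ of (1) satisfies (3), with $C$ independent of $\Delta$ and $h$. The constant is also independent of $T$ if $\gamma<0$, $L_1<0$, and either (A2) holds or $\sigma$ has no zero.*

This contains both convergence theorems of [1], with the same moment condition. On finite intervals none of the three additional hypotheses is needed. The steps also need not be refined near $\Xi$: one may take $h=\Delta/Q^2$.

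The same lemmas give the remaining theorems of [1] in stronger form.

**Theorem 2.** *(a) For $h=h_\Delta$, the number of steps $N_T=1+\#\{n\ge1:t_n<T\}$ satisfies $\mathbb EN_T\le C(1+T)/\Delta$. Here $C$ is independent of $\Delta$, and also of $T$ if $\gamma<0$.*

*(b) Equation (1) has a pathwise unique strong solution.*

In [1], cost of order $\Delta^{-1}$ requires $\lfloor p_0/2\rfloor>3(1+2\alpha+2m)/(1+2\alpha)$, and the bound is of order $\Delta^{\alpha/2-7/4}$ otherwise.

### What is simpler

| Step | Proof in [1] | Proof here |
|---|---|---|
| Stability | Non-explosion of the scheme and moments of $X$ and $Y$, by reference to [6] | One discrete supermartingale; no moments of $X$ |
| Crossings of $\Xi$ | Four lemmas, using local times, three tail estimates adapted from [12], and summation over unit intervals | Itô's formula for one explicit $C^2$ function |
| Change of variable | Nested integrals, with two alternative definitions on each tail | One formula, affine outside a compact set |
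| Error estimate | A separate argument for each theorem | One argument |

Several ideas are borrowed. The smoothing of $|x|$ is that of Yamada and Watanabe [11], used quantitatively as in [3]. The change of variable is of Zvonkin type [13]; see [7, 10] for its use in numerics. The idea of choosing it so that the new drift is dissipative comes from [1]. Lemma 4 is a smoothed Tanaka argument. Tanaka's formula and normalised Brownian increments are also used to estimate crossings in [9]. The simplification here is a test function whose second derivative, within one step, decreases at most by a factor independent of the starting point.

**Conventions.** Put $p=2\lfloor p_0/2\rfloor$ and $\beta=\alpha+\frac12$. Then $p\ge(2l+2)\vee4(m+\beta)$, so (A3) and (A4) give

$$b(x)^2+\sigma(x)^4+|x|^{2l}+|x|^{4m}\le C(1+x^p).\tag{4}$$

Times $s,t$ lie in $(0,T]$. Constants $C$ never depend on $s,t,\Delta,h$ or the parameter $\varepsilon$ below. *If $\gamma<0$, they do not depend on $T$.* We use Itô's formula for continuous semimartingales and functions with Lipschitz first derivative. It holds in its usual form with any bounded Borel version of the second derivative [5, Problem 3.7.3].

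## 2. Moments of the scheme

Each $t_n$ is a bounded stopping time, and $t_{n+1}$ is $\mathcal F_{t_n}$-measurable.

**Lemma 3.** *Almost surely $t_n\to\infty$, and $\mathbb EY_t^p\le C$.*

*Proof.* Fix $y\in\mathbb R$ and $0\le r\le h(y)$. Put $\mu=b(y)$ and $v=\sigma_\Delta(y)^2$. Since $|\sigma_\Delta|\le|\sigma|\wedge\delta^{-1}$, both $|\mu|$ and $v$ are at most $Q(y)/\delta$. Hence both $|\mu|r$ and $vr$ are at most $\sqrt r\le1$.

Let $\chi$ be standard normal. Then $\mathbb E(y+\mu r+\sqrt{vr}\,\chi)^p$ is a fixed linear combination of the monomials $y^{p-i-2j}(\mu r)^i(vr)^j$. Those with $i+j\ge2$ are bounded by $r(1+y^{p-2})$. The other terms sum to

$$y^p+pr\,y^{p-2}\Big(y\mu+\frac{p-1}2v\Big)\le y^p+pr\,y^{p-2}(\gamma y^2+\eta).$$

Fix $a>p\gamma$, with $a<0$ if $\gamma<0$. Absorbing the lower powers of $y$, we get

$$\mathbb E(y+\mu r+\sqrt{vr}\,\chi)^p\le(1+ar)y^p+Cr\le e^{ar}\Big(y^p+K\int_0^re^{-as}ds\Big)$$

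for a constant $K$ that depends only on $a,p,\gamma,\eta$.

Fix $t$ and let $\tau_n=t_n\wedge t$. Apply this bound conditionally on $\mathcal F_{t_n}$, with $y=Y_{\tau_n}$ and $r=\tau_{n+1}-\tau_n$. It shows that

$$S_n=e^{-a\tau_n}Y_{\tau_n}^p+K\int_{\tau_n}^te^{-as}ds$$

is a nonnegative supermartingale. In particular, $\sup_nS_n<\infty$ a.s. On the event that $t_n<t$ for all $n$, the sequence $(Y_{t_n})$ is therefore bounded, so the steps are bounded below, a contradiction. Thus $\tau_n=t$ eventually, a.s. As $t$ and $T$ are arbitrary, $t_n\to\infty$. Fatou's lemma gives

$$\mathbb EY_t^p\le e^{at}S_0=e^{at}x_0^p+K\int_0^te^{as}ds\le C.\qquad\square$$

For $t_n<s\le t_{n+1}$ define

$$\bar Y_s=Y_{t_n},\qquad \zeta_s=1+\frac{|W_s-W_{t_n}|}{\sqrt{s-t_n}}.$$

Then $dY_s=b(\bar Y_s)ds+\sigma_\Delta(\bar Y_s)dW_s$. For fixed $s$, the event $\{t_n<s\le t_{n+1}\}$ belongs to $\mathcal F_{t_n}$. On this event, the strong Markov property shows that the conditional law of $\zeta_s$ given $\mathcal F_{t_n}$ is that of $1+|\chi|$. Summing over $n$, we find that

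$$\zeta_s\text{ has the law of }1+|\chi|\text{ and is independent of }\bar Y_s.\tag{5}$$

Since $h\le1$, the definition of the scheme gives

$$|Y_s-\bar Y_s|\le Q(\bar Y_s)\sqrt{h(\bar Y_s)}\;\zeta_s\le\delta\zeta_s.\tag{6}$$

In particular, $\mathbb E\bar Y_s^p\le C$. Moreover, by (A4) and $|\sigma-\sigma_\Delta|\le\delta\sigma^2$,

$$|\sigma(Y_s)-\sigma_\Delta(\bar Y_s)|\le L_3(1+|Y_s|^m+|\bar Y_s|^m)(\delta\zeta_s)^\beta+\delta\sigma(\bar Y_s)^2.$$

The Cauchy–Schwarz inequality, (4) and $\beta\le1$ now yield

$$\mathbb E|\sigma(Y_s)-\sigma_\Delta(\bar Y_s)|^2\le C\delta^{2\beta}.\tag{7}$$

## 3. The discontinuities

For $\varepsilon>0$ and $\lambda\in\mathbb R$ put

$$f_\varepsilon(x)=\frac{\varepsilon}{(\varepsilon+|x|)^2},\qquad I_\lambda(t)=1+\int_0^te^{\lambda s}ds.$$

By (A3), $b$ has finite one-sided limits at each point of $\Xi$. Splitting the interval between $x$ and $y$ at these points gives

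$$|b(x)-b(y)|\le C(1+|x|^l+|y|^l)|x-y|+C\sum_{\xi\in\Xi}\mathbf 1_{\{|y-\xi|\le|x-y|\}}.$$

For $\zeta\ge1$ we have $\mathbf 1_{\{|u|\le\delta\zeta\}}\le4\zeta^2\delta f_\delta(u)$, because $|u|\le\delta\zeta$ implies $\delta+|u|\le2\delta\zeta$. Hence (4)–(6) give

$$\mathbb E|b(Y_s)-b(\bar Y_s)|\le C\delta\Big(1+\sum_{\xi\in\Xi}\mathbb Ef_\delta(\bar Y_s-\xi)\Big).\tag{8}$$

The next lemma controls the sum. Its hypothesis always holds for $\varepsilon=\delta$.

**Lemma 4.** *Fix $\lambda\in\mathbb R$ and $\xi\in\Xi$. If $Q(y)\sqrt{h(y)}\le\varepsilon+|y-\xi|$ for all $y$, then*

$$\int_0^te^{\lambda(t-s)}\,\mathbb Ef_\varepsilon(\bar Y_s-\xi)\,ds\le CI_\lambda(t).$$

*Proof.* The function $F(x)=|x|-\varepsilon\log(1+|x|/\varepsilon)$ is $C^2$ and satisfies

$$0\le F(x)\le|x|,\qquad |F'|\le1,\qquad F''=f_\varepsilon.$$

Apply Itô's formula to $s\mapsto e^{\lambda(t-s)}F(Y_s-\xi)$. By (4) and the moment bounds, the stochastic integral has mean zero and

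$$\begin{aligned}&\frac12\int_0^te^{\lambda(t-s)}\,\mathbb E\big[\sigma_\Delta(\bar Y_s)^2f_\varepsilon(Y_s-\xi)\big]ds\\&\qquad\le\mathbb E|Y_t-\xi|+\int_0^te^{\lambda(t-s)}\,\mathbb E\big[|\lambda||Y_s-\xi|+|b(\bar Y_s)|\big]ds\le CI_\lambda(t).\end{aligned}$$

The hypothesis and (6) give $\varepsilon+|Y_s-\xi|\le2\zeta_s(\varepsilon+|\bar Y_s-\xi|)$. By the independence in (5),

$$\mathbb E\big[\sigma_\Delta(\bar Y_s)^2f_\varepsilon(Y_s-\xi)\big]\ge\tfrac14\,\mathbb E\big[(1+|\chi|)^{-2}\big]\;\mathbb E\big[\sigma_\Delta(\bar Y_s)^2f_\varepsilon(\bar Y_s-\xi)\big].$$

By (A5), $|\sigma_\Delta|\ge|\sigma|/(1+|\sigma|)$ is bounded away from zero on a fixed neighbourhood of $\xi$. Outside that neighbourhood, $f_\varepsilon(y-\xi)\le1/|y-\xi|\le C$. So for all $y$,

$$f_\varepsilon(y-\xi)\le C+C\sigma_\Delta(y)^2f_\varepsilon(y-\xi).$$

The last three displays prove the lemma. $\square$

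## 4. A change of variable

Given a bounded Borel function $g$ with compact support, define

$$w(x)=\exp\int_0^xg(u)\,du,\qquad G(x)=\int_0^xw(u)\,du,\qquad \Psi=w\cdot\big(b+\tfrac12g\sigma^2\big),\qquad\Sigma=w\sigma.$$

The function $w$ is Lipschitz and lies between two positive constants, so $G$ is increasing and bi-Lipschitz. Itô's formula, with $G''=gw$, gives

$$dG(X_s)=\Psi(X_s)\,ds+\Sigma(X_s)\,dW_s.$$

**Lemma 5.** *There are $g$ and $\lambda\in\mathbb R$, independent of $\Delta$, $h$ and $T$, such that $\Psi-\lambda G$ is nonincreasing. One can take $\lambda<0$ if $L_1<0$ and either (A2) holds or $\sigma$ has no zero.*

*Proof.* Let $J$ be a compact set on which $\sigma\neq0$, and let $\tilde b$ be a locally Lipschitz function equal to $b$ outside $J$. Take $g=2(\tilde b-b)/\sigma^2$ on $J$ and $g=0$ elsewhere. Then $\Psi=w\tilde b$ is locally Lipschitz, and $(\Psi-\lambda G)'=w\cdot(\tilde b'+g\tilde b-\lambda)$ a.e. It therefore suffices to arrange that

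$$\tilde b'+g\tilde b\le\lambda\quad\text{a.e.}\tag{9}$$

*(i) The general case.* Let $J$ be a union of small disjoint closed intervals centred at the points of $\Xi$. On each interval let $\tilde b$ interpolate linearly between the endpoint values of $b$. The left side of (9) is bounded on the convex hull of $J$, and equals $b'\le L_1$ outside it. So (9) holds for some $\lambda$.

*(ii) $L_1<0$ and $\sigma$ has no zero.* By (A′2), there is $R$ with $\Xi\subset(-R,R)$ and $b(R)<0<b(-R)$. Take $J=[-R,R]$ and

$$\tilde b(\pm x)=b(\pm R)\,\frac{\sinh(\kappa x)}{\sinh(\kappa R)}\quad(0\le x\le R),\qquad\kappa=\frac{8\sup_J|b|}{\min_J\sigma^2}.$$

On $J$ we have $|\tilde b|\le\sup_J|b|$, so $|g|\le\kappa/2$. Since $\cosh\ge\max(|\sinh|,1)$, we also have $\tilde b'\le-\kappa|\tilde b|$ and $\tilde b'\le-c$ a.e. on $J$, for some $c>0$. Thus $\tilde b'+g\tilde b\le\tilde b'/2\le-c/2$ a.e. on $J$. So (9) holds with $\lambda=\max(L_1,-c/2)<0$.

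*(iii) $L_1<0$ and (A2) holds.* No change of variable is needed. With $g=0$ and $\lambda=L_1$, the assertion is exactly (A2). $\square$

## 5. Proof of Theorem 1

Take $g$ and $\lambda$ from Lemma 5, and put $Z=G(X)-G(Y)$. Then $Z_0=0$, $|X-Y|\le C|Z|$, and

$$dZ_s=\big[\Psi(X_s)-\Psi(Y_s)+A_s\big]ds+\big[\Sigma(X_s)-\Sigma(Y_s)+B_s\big]dW_s,$$

where

$$\begin{aligned}A_s&=w(Y_s)\big(b(Y_s)-b(\bar Y_s)\big)+\tfrac12(gw)(Y_s)\big(\sigma(Y_s)^2-\sigma_\Delta(\bar Y_s)^2\big),\\ B_s&=w(Y_s)\big(\sigma(Y_s)-\sigma_\Delta(\bar Y_s)\big).\end{aligned}$$

The first term of $A_s$ is controlled by (8) and Lemma 4. The second has $L^1$ norm at most $C\delta^\beta$, by (4), (7) and Cauchy–Schwarz. Using (7) also for $B_s$, we obtain

$$\int_0^te^{\lambda(t-s)}\,\mathbb E|A_s|\,ds\le C\delta^\beta I_\lambda(t),\qquad\mathbb EB_s^2\le C\delta^{2\beta}.\tag{10}$$

**Smoothing the absolute value.** Let $\theta=\delta$ if $\alpha>0$, and $\theta=1$ if $\alpha=0$. Put

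$$\Lambda=\log(1+\theta/\delta),\qquad\rho=\theta^{2\alpha}/\Lambda.$$

Thus $\rho=\Delta^\alpha/\log2$ if $\alpha>0$, and $\rho\le2/\log(1/\Delta)$ if $\alpha=0$. In both cases $\delta^\beta\le\rho$: use $\beta\ge2\alpha$ in the first and $\log(1+u)\le\sqrt u$ in the second.

Define an even convex function $\phi$ by

$$\phi(0)=\phi'(0)=0,\qquad\phi''(z)=\frac{\mathbf 1_{\{|z|\le\theta\}}}{\Lambda(\delta+|z|)}.$$

Since $\int_0^\theta\phi''=1$, we have $|\phi'|\le1$ and $|z|-\phi(z)\le\int_0^\theta u\phi''(u)\,du\le\theta/\Lambda\le\rho$. Together with convexity and $\delta\le\theta$, this gives

$$|z|-\rho\le\phi(z)\le z\phi'(z)\le|z|,\qquad\phi''(z)\,(|z|\vee\delta)^{2\beta}\le\rho.\tag{11}$$

**The drift term.** The function $\Psi-\lambda G$ is nonincreasing, and $\phi'(Z_s)$ has the sign of $X_s-Y_s$. By (11),

$$\phi'(Z_s)\big[\Psi(X_s)-\Psi(Y_s)+A_s\big]\le\lambda Z_s\phi'(Z_s)+|A_s|\le\lambda\phi(Z_s)+|\lambda|\rho+|A_s|.$$

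**The second-order term.** If $\phi''(Z_s)\ne0$, then $|Z_s|\le1$, and hence $|X_s|\le|Y_s|+C$. In that case (A4), (4) and the Lipschitz continuity of $w$ give

$$\begin{aligned}|\Sigma(X_s)-\Sigma(Y_s)|^2&\le C|\sigma(X_s)-\sigma(Y_s)|^2+C\sigma(Y_s)^2|X_s-Y_s|^2\\&\le C(1+Y_s^p)|Z_s|^{2\beta}.\end{aligned}$$

By (11), we therefore always have

$$\tfrac12\phi''(Z_s)\big[\Sigma(X_s)-\Sigma(Y_s)+B_s\big]^2\le C\rho(1+Y_s^p)+\rho\,\delta^{-2\beta}B_s^2.$$

**Conclusion.** Itô's formula now gives

$$e^{-\lambda t}\phi(Z_t)\le\int_0^te^{-\lambda s}\Big[C\rho(1+Y_s^p)+\rho\,\delta^{-2\beta}B_s^2+|A_s|\Big]ds+M_t,$$

where $M$ is a continuous local martingale with $M_0=0$. Both $\phi$ and the integrand are nonnegative. We may therefore localise $M$, take expectations, and remove the localisation by Fatou's lemma. Lemma 3, (10) and $\delta^\beta\le\rho$ then give $\mathbb E\phi(Z_t)\le C\rho I_\lambda(t)$. By (11),

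$$\mathbb E|X_t-Y_t|\le C\big(\rho+\mathbb E\phi(Z_t)\big)\le C\rho\,I_\lambda(t).$$

This proves (3). Under the additional hypotheses of the theorem, $\gamma<0$ makes $C$ independent of $T$, and $\lambda<0$ gives $I_\lambda(t)\le1+1/|\lambda|$. $\square$

## 6. Proof of Theorem 2

**(a)** Each completed step contributes exactly $1$ to $\int ds/h_\Delta(\bar Y_s)$, so

$$N_T\le1+\int_0^T\frac{ds}{h_\Delta(\bar Y_s)}.$$

If $d(y)>\varepsilon_1$, then $\Delta/h_\Delta(y)=(Q(y)+|y|^l)^2\le C(1+y^p)$. If $d(y)\le\varepsilon_1<1$, then $Q(y)+|y|^l\le C$, and

$$\frac{\Delta}{h_\Delta(y)}\le\frac{C\varepsilon_2}{(d(y)\vee\varepsilon_2)^2}\le C\sum_{\xi\in\Xi}f_{\varepsilon_2}(y-\xi).$$

Since $\log(1/\Delta)\ge1$, formula (2) gives $Q(y)\sqrt{h_\Delta(y)}\le\varepsilon_2+|y-\xi|$ for all $y$ and all $\xi\in\Xi$. The claim follows from $\mathbb E\bar Y_s^p\le C$ and Lemma 4 with $\varepsilon=\varepsilon_2$ and $\lambda=0$.

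**(b)** By Theorem 1, two solutions driven by the same $W$ are at each time $L^1$ limits of the same random variables. Their paths are continuous, so they are indistinguishable. Weak existence and pathwise uniqueness imply strong existence [11; 5, Corollary 5.3.23]. It remains to construct a weak solution.

Choose $g$ as in case (i) of Lemma 5, so that $\Psi$ and $\Sigma$ are continuous, and let $H=G^{-1}$. An equation with continuous coefficients has a weak solution up to its explosion time [4, Chapter IV, Theorem 2.3]. Let $U$ be such a solution of

$$dU=\Psi(H(U))\,dt+\Sigma(H(U))\,dW,\qquad U_0=G(x_0).$$

The derivative $H'=(1/w)\circ H$ is Lipschitz, and $H''=-(g/w^2)\circ H$ a.e. By Itô's formula, $X=H(U)$ solves (1) up to explosion.

By (A1), $2xb(x)+\sigma(x)^2\le c(1+x^2)$ for some $c>0$. For $n>|x_0|$, stop $e^{-ct}(1+X_t^2)$ at the exit time $T_n$ of $X$ from $(-n,n)$. The stopped process is a supermartingale, so

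$$\mathbb P(T_n\le t)\le e^{ct}\,\frac{1+x_0^2}{1+n^2}\longrightarrow0\qquad(n\to\infty).$$

Hence there is no explosion. $\square$
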